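\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,urlcolor=red,citecolor=red,linkcolor=blue]{hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[P\'olya's inequality for L\'evy processes]{P\'olya's inequality for stable and related L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{P\'olya's conjecture, fractional Laplacian, subordinate Brownian motion, convex domain, boundary monodromy}
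\subjclass[2020]{Primary 35P15. Secondary 60G52, 35R11}

\begin{abstract}
We prove that P\'olya's inequality holds for all Dirichlet eigenvalues of the isotropic $\alpha$-stable process on all bounded convex planar domains if and only if $\alpha\ge\alpha_*$, where $1<\alpha_*<2$. For $\alpha$ close to $2$, and for other subordinate Brownian motions close to the Wiener process, we add a boundary term of optimal order.
\end{abstract}

\maketitle

\section{Introduction}

Uniform two-term estimates for the trace of the Dirichlet heat kernel of a smooth bounded set $D\subset\Rd$ are due to van den Berg \cite{vdB} for the Wiener process, to Ba\~nuelos and Kulczycki \cite{BK} for the isotropic stable processes, and to Bogdan and Siudeja \cite{BS} for unimodal L\'evy processes with weak scaling. In each case the first term is $p_t(0)|D|$, where $p_t$ is the free transition density, and the second is a negative multiple of the surface measure $|\partial D|$. The trace is the Laplace transform of the spectrum. One may therefore ask whether the boundary pushes \emph{every} eigenvalue above the value predicted by the first term.

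For the Wiener process this question is P\'olya's conjecture. It was proved for tiling domains by P\'olya \cite{Polya}, for balls by Filonov, Levitin, Polterovich and Sher \cite{FLPS}, and recently for all bounded simply connected planar domains by Tang and Wang \cite{TW}. Baur \cite{Baur} then found an exact formula for the deficit in the inequality.

For jump processes the known answers are negative. Kwa\'snicki, Laugesen and Siudeja \cite{KLS} showed that for the $\alpha$-stable process the inequality fails on the interval for every eigenvalue and every $\alpha<2$. They also showed that it fails on the disk and on the square for some $\alpha<1$. The two-term asymptotics of Frank and Geisinger \cite{FG} and Ivrii \cite{Ivrii} concern only high eigenvalues of a fixed smooth domain. The lower bound of Chen and Song \cite{CS} applies to all eigenvalues of convex domains, but it loses a factor $2$; see also \cite{KW} for comparisons with Neumann eigenvalues. We know of no planar domain and no $\alpha<2$ for which the inequality had been proved for all eigenvalues.

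In this paper we show that in the plane, unlike on the line, P\'olya's inequality persists in the presence of jumps. Let $\lambda_1(D)\le\lambda_2(D)\le\dots$ be the eigenvalues of $(-\Delta)^{\alpha/2}$ with zero condition outside $D$. Thus $\tr(t,D)=\sum_n e^{-t\lambda_n(D)}$ is the trace of the $\alpha$-stable process killed off $D$. For $D\subset\R^2$, P\'olya's inequality reads
\begin{equation}\label{eq:polya}
\lambda_n(D)\ge\Big(\frac{4\pi n}{|D|}\Big)^{\alpha/2},\qquad n=1,2,\ldots.
\end{equation}
Our main result is the following; Theorem~\ref{th:main} gives a more general version.

\begin{theorem}\label{mainthm}
There is $\alpha_*\in(1,2)$ such that, for $0<\alpha\le2$, the inequality \eqref{eq:polya} holds for all bounded convex domains $D\subset\R^2$ if and only if $\alpha\ge\alpha_*$. Moreover, there are absolute constants $\alpha_0<2$ and $c>0$ such that for $\alpha_0\le\alpha\le2$, all such $D$ and all $n\ge1$,
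\begin{equation}\label{eq:polya2}
\lambda_n(D)^{1/\alpha}\ge\Big(\frac{4\pi n}{|D|}\Big)^{1/2}+c\,\frac{|\partial D|}{|D|}.
\end{equation}
\end{theorem}

The last term in \eqref{eq:polya2} is the counterpart, for a single eigenvalue, of the second term of the trace. Its order in $n$ cannot be improved, as the square and \eqref{eq:additive} below show. Theorem~\ref{th:main} covers subordinate Brownian motions, for instance relativistic stable processes and sums of independent stable processes. It also treats simply connected $C^{1,1}$ planar domains, and convex cylinders in every dimension.

Heuristically, a jump process may overfly the boundary, so its eigenfunctions resemble those of the Laplacian on a somewhat larger set. We turn this into an exact inequality, valid for all bounded open sets and all subordinate Brownian motions with unbounded exponent. At frequency $k$ the process has no more eigenvalues than the Laplacian has on the $\delta/k$-neighborhood of $D$. Here $\delta\to0$ as $\alpha\to2$. For a convex $D\subset\Rd$ with inradius $r$ and Dirichlet Laplace eigenvalues $\mu_n(D)$ this gives
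\begin{equation}\label{eq:additive}
\mu_n(D)^{1/2}-\delta/r\le\lambda_n(D)^{1/\alpha}\le\mu_n(D)^{1/2},\qquad n\ge1,\quad 0<\alpha\le2,
\end{equation}
with $\delta=\delta(d,\alpha)$. So the factor lost in \cite{CS} becomes an additive error.

Enlarging $D$ adds about $\delta k|\partial D|/4\pi$ to the Weyl term. To pay for it, we need P\'olya's inequality for the Laplacian with a margin of order $k|\partial D|$, at all frequencies and uniformly over convex sets. For a fixed $C^\infty$ domain such a margin was noted in \cite{TW}, using \cite{SF}. The uniform margin is the technical part of the paper. We obtain it by showing that the boundary monodromy of Tang and Wang maps certain beams of plane waves to their mirror images.

Section~\ref{sec:prel} contains the comparison with the Laplacian, the facts we need about the monodromy, and a counterexample for $\alpha=1$. In Section~\ref{sec:main} we prove Theorems~\ref{th:main} and~\ref{mainthm}. The margin for the Laplacian is established in Section~\ref{sec:margin}.

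Two questions remain open. We do not determine $\alpha_*$, and we give no numerical value for $\alpha_0$, because one step of the proof uses compactness. We also do not know whether a single $\alpha<2$ works for all simply connected planar domains.

\section{Preliminaries}\label{sec:prel}

\subsection{Subordinate Brownian motion}
Let
\[
\phi(s)=bs+\int_0^\infty(1-e^{-s\tau})\,\Pi(d\tau),\qquad s\ge0,
\]
be an unbounded Bernstein function. Let $X_t$ be the subordinate Brownian motion in $\Rd$ with L\'evy--Khintchine exponent $\phi(|\xi|^2)$. It is isotropic and unimodal. For a bounded open $D\subset\Rd$, the Dirichlet form of $X_t$ killed off $D$ is the closure of
\[
\cE(u)=(2\pi)^{-d}\int_{\Rd}\phi(|\xi|^2)|\hat u(\xi)|^2d\xi,\qquad u\in C_c^\infty(D).
\]
Its spectrum is discrete, and we denote the eigenvalues by $\lambda_n(D)$. For $\phi(s)=s$ we write $\mu_n(D)$. For $k>0$ we let
\[
N(D,k)=\#\{n:\lambda_n(D)\le\phi(k^2)\},\qquad N_\Delta(D,k)=\#\{n:\mu_n(D)\le k^2\}.
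\]
We measure the distance of $X_t$ from the Wiener process at frequency $k$ by
\[
\beta(k)=\log\frac{\phi(k^2)}{k^2\phi'(k^2)}.
\]
By concavity, $\beta(k)\ge0$. Replacing $\phi$ by $\phi(k^2\,\cdot)$ and $D$ by $kD$ reduces any statement about $N(D,k)$ and $\beta(k)$ to the case $k=1$.

For the $\alpha$-stable process, $\beta(k)=\log(2/\alpha)$. For the relativistic $\alpha$-stable process, $\beta(k)\le\log(2/\alpha)$, and $\beta(k)\to0$ as $k\to0$. For a sum of independent stable processes with indices at least $\alpha$, again $\beta(k)\le\log(2/\alpha)$. If $b>0$, then $\beta(k)\to0$ as $k\to\infty$.

Below $D^\varepsilon=\{x:\dist(x,D)<\varepsilon\}$ and $D^0=D$. If $D$ is convex, then the perimeter of $D^\varepsilon$ increases with $\varepsilon$, and so
\begin{equation}\label{eq:steiner}
|D^\varepsilon|\le|D|+\varepsilon|\partial D^\varepsilon|.
\end{equation}

\subsection{Comparison with the Laplacian}
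We shall bound $\phi(|\xi|^2)-\phi(1)$ from below by $|\xi|^2-1$ times the square of a band-limited function. The idea is in the spirit of the Beurling--Selberg minorants \cite{Vaaler}. Let
\[
q(s)=\frac{\phi(s)-\phi(1)}{\phi'(1)(s-1)},\qquad s\ge0,\quad q(1)=1.
\]

\begin{lemma}\label{lem:q}
Let $\beta=\beta(1)>0$. Then
\[
q(s)\le e^{\beta(1-s)}\quad\text{if }0\le s\le1,\qquad q(s)\ge\frac1{1+e\beta(s-1)}\quad\text{if }s\ge1.
\]
\end{lemma}
\begin{proof}
We have $q(s)=\int_0^1\phi'(1-t+ts)\,dt/\phi'(1)$, and $\phi'(s)=b+\int\tau e^{-s\tau}\Pi(d\tau)$. Hence $q$ is a positive mixture of exponentials, so it is log-convex. Since $q(0)=e^\beta$ and $q(1)=1$, we get the first bound. We also get $q(s)\ge e^{-y}$ for $y=\beta(s-1)\ge0$. If $y\le1$, then $e^y\le1+ey$. If $y\ge1$, we use that $(s-1)q(s)$ increases, which gives $yq(s)\ge e^{-1}$.
\end{proof}

Let $G(|\xi|^2)$ be the square of the Fourier transform of the uniform distribution on the unit ball of $\Rd$. The function $G$ is smooth on $[0,\infty)$, with $G(0)=1$ and $G'(0)<0$. For $\tau>0$ we have $G(\tau)<1$ and $G(\tau)\le C/\tau$.

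\begin{lemma}\label{lem:G}
There are $c,\rho_0>0$ depending only on $d$ such that for $0<\rho\le\rho_0$,
\[
\frac{G(\rho^2s)}{G(\rho^2)}\ge e^{c\rho^2(1-s)}\quad\text{if }0\le s\le1,\qquad
\frac{G(\rho^2s)}{G(\rho^2)}\le\frac1{1+c\rho^2(s-1)}\quad\text{if }s\ge1.
\]
\end{lemma}
\begin{proof}
Choose $\tau_1,c>0$ so that $G>0$ and $(\log G)'\le-c$ on $[0,\tau_1]$. For $\rho_0^2\le\tau_1$ this gives both bounds in the range $\rho^2s\le\tau_1$. Decreasing $c$, we may also assume that $G(\tau)\le(1+2c\tau)^{-1}$ for $\tau\ge\tau_1$. Take $\rho_0$ so small that $G(\rho_0^2)\ge(1+c\tau_1)/(1+2c\tau_1)$. Since $(1+c\tau)/(1+2c\tau)$ decreases, we get $G(\tau)/G(\rho^2)\le(1+c\tau)^{-1}$ for $\tau\ge\tau_1$.
\end{proof}

\begin{theorem}\label{th:comp}
There is $C_d$ depending only on $d$ such that for every bounded open $D\subset\Rd$ and every $k>0$,
\begin{equation}\label{eq:comp}
N_\Delta(D,k)\le N(D,k)\le N_\Delta(D^{\delta/k},k),\qquad\text{where }\ \delta=C_d\big(\beta(k)+\sqrt{\beta(k)}\big).
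\end{equation}
\end{theorem}
\begin{proof}
The first inequality is known \cite{CS}. It follows from Jensen's inequality, $\cE(u)\le\phi(\|\nabla u\|_2^2)$ for $\|u\|_2=1$, and the min-max principle.

For the second we let $k=1$ and $\beta=\beta(1)$. If $\beta=0$, then $\phi$ is linear and there is nothing to prove. Otherwise, with $c$ and $\rho_0$ from Lemma~\ref{lem:G}, we define
\[
n=\Big\lceil\frac{e\beta}{c\rho_0^2}\Big\rceil,\qquad\rho^2=\frac{e\beta}{cn},\qquad m(s)=\Big(\frac{G(\rho^2s)}{G(\rho^2)}\Big)^n.
\]
Then $\rho\le\rho_0$ and $n\rho=(e\beta n/c)^{1/2}\le\delta$ for a suitable $C_d$. By Lemma~\ref{lem:G} and Bernoulli's inequality, $m(s)\ge e^{e\beta(1-s)}$ for $s\le1$, and $m(s)\le(1+e\beta(s-1))^{-1}$ for $s\ge1$. By Lemma~\ref{lem:q}, $m\ge q$ on $[0,1]$ and $m\le q$ on $[1,\infty)$. Therefore
\begin{equation}\label{eq:minorant}
\phi'(1)\,(s-1)\,m(s)\le\phi(s)-\phi(1),\qquad s\ge0.
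\end{equation}

Let $\eta$ be $G(\rho^2)^{-n/2}$ times the $n$-fold convolution of the uniform distribution on $B(0,\rho)$. Then $|\hat\eta(\xi)|^2=m(|\xi|^2)$, and $\eta$ is supported in $\overline{B(0,\delta)}$. The map $u\mapsto\eta*u$ is bounded from $L^2(\Rd)$ to $H^1(\Rd)$, and it sends $C_c^\infty(D)$ to $C_c^\infty(D^\delta)$. Hence it sends $L^2(D)$ to $H^1_0(D^\delta)$. It is injective because $\hat\eta\ne0$ almost everywhere.

Let $u$ be a linear combination of eigenfunctions with $\lambda_j(D)\le\phi(1)$, and let $v=\eta*u$. By \eqref{eq:minorant},
\[
\phi'(1)\big(\|\nabla v\|_2^2-\|v\|_2^2\big)\le\cE(u)-\phi(1)\|u\|_2^2\le0.
\]
These $v$ form a subspace of $H^1_0(D^\delta)$ of dimension $N(D,1)$. The min-max principle ends the proof.
\end{proof}

If $D$ is convex and contains $B(0,r)$, then $D^{\delta/k}\subset(1+\frac{\delta}{kr})D$. Hence $N(D,k)\le N_\Delta(D,k+\delta/r)$. For the stable process this proves \eqref{eq:additive}.

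\subsection{Boundary monodromy}\label{sec:mono}
We identify $\R^2$ with $\C$. Let $e_0,e_1,\ldots$ be the standard basis of $\ell^2(\mathbb N_0)$, let $Se_n=e_{n+1}$, and let
\[
\cA(z)=-\tfrac i2\,(zS^*+\bar zS),\qquad z\in\C.
\]
Let $\Omega$ be a bounded domain whose boundary is a rectifiable Jordan curve. Let $\gamma:[s_0,s_1]\to\partial\Omega$ be a positively oriented parametrization by arc length. Following Tang and Wang \cite{TW}, we define unitary operators $W(s)$ and the monodromy $V$ by
\[
W'(s)=\cA(\gamma'(s))W(s),\qquad W(s_0)=I,\qquad V=W(s_1).
\]
We denote the deficit in P\'olya's inequality at frequency $1$ by
\[
F(\Omega)=\frac{|\Omega|}{4\pi}-N_\Delta(\Omega,1).
\]
We use the following two results.

\begin{theorem}[Tang and Wang {\cite[Theorem 1.1]{TW}}]\label{th:TW}
For every bounded simply connected planar domain $\Omega$ we have $F(\Omega)>0$.
\end{theorem}

\begin{theorem}[Baur {\cite[Theorem 1.1]{Baur}}]\label{th:Baur}
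Let $\partial\Omega$ be a rectifiable Jordan curve. Then $V-I$ is trace class. If $e^{i\theta_j}$, $0<\theta_j<2\pi$, are the eigenvalues of $V^*$ different from $1$, repeated according to multiplicity, then $2\pi F(\Omega)=\sum_j\theta_j$.
\end{theorem}

We shall localize the deficit by means of
\[
v_s=W(s)^*e_0,\qquad\kappa(s)=\|(V-I)v_s\|.
\]
The operator $W(s)VW(s)^*$ is the monodromy of the loop that starts at $\gamma(s)$, and $\kappa(s)=\|(W(s)VW(s)^*-I)e_0\|$. So $\kappa(s)$ depends only on $\Omega$ and the point $\gamma(s)$. It is also invariant under translations and rotations. Indeed, rotating $z$ by an angle $\vartheta$ conjugates $\cA(z)$ by the unitary map $e_n\mapsto e^{in\vartheta}e_n$, which fixes $e_0$.

\begin{lemma}\label{lem:bessel}
For every interval $J\subset[s_0,s_1]$,
\[
\int_J\kappa(s)^2\Re\gamma'(s)\,ds\le16\pi F(\Omega).
\]
\end{lemma}
\begin{proof}
Let $Q_s$ be the orthogonal projection on $\C v_s$. Since $S^*S-SS^*$ is the projection on $\C e_0$,
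\[
\frac d{ds}\,W^*SW=W^*\big[S,\cA(\gamma')\big]W=\frac i2\,\gamma'(s)\,Q_s.
\]
Hence $\int_J\gamma'(s)Q_s\,ds$ has norm at most $4$. The same holds for its self-adjoint part $B=\int_J\Re\gamma'(s)\,Q_s\,ds$. By Theorem~\ref{th:Baur},
\[
\int_J\kappa^2\Re\gamma'\,ds=\tr\big[(V-I)^*(V-I)B\big]\le4\sum_j|e^{i\theta_j}-1|^2\le8\sum_j\theta_j=16\pi F(\Omega).\qedhere
\]
\end{proof}

\subsection{Riesz means}
The next lemma is needed only for cylinders. It is a consequence of two results of Frank and Larson. We let $L_{\sigma,m}=(2\pi)^{-m}\int_{\R^m}(1-|\xi|^2)_+^\sigma d\xi$, and $L_{1,0}=1$.

\begin{lemma}\label{lem:riesz}
There is $c_m>0$ such that for every bounded convex domain $\Omega\subset\R^m$,
\[
\sum_j\big(1-\mu_j(\Omega)\big)_+\le L_{1,m}\big(|\Omega|-c_m|\partial\Omega|\big)_+.
\]
\end{lemma}
\begin{proof}
Let $r$ be the inradius of $\Omega$. By \cite[Theorem 1.2]{FL20}, or by direct calculation if $m=1$, the sum differs from $L_{1,m}|\Omega|-\frac14L_{1,m-1}|\partial\Omega|$ by at most $C|\partial\Omega|r^{-1/11}$, where $C=C(m)$. This settles the case $r\ge r_m$, for some constant $r_m$.

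Let $r<r_m$. By \cite[Theorem 1.1]{FL25} there is $\sigma=\sigma(m)\in(0,1)$ such that
\[
\sum_j(\tau-\mu_j)_+^\sigma\le L_{\sigma,m}|\Omega|\tau^{\sigma+m/2},\qquad\tau>0.
\]
Integrating against $(1-\tau)^{-\sigma}d\tau$ over $(0,1)$ would give $\sum(1-\mu_j)_+\le L_{1,m}|\Omega|$. However, the left side vanishes for $\tau<\pi^2/(4r_m^2)$, by the Hersch--Protter inequality $\mu_1\ge\pi^2/(4r^2)$. Omitting this range improves the bound by a factor $1-c(m)$. Finally, if the sum is not zero, then $r\ge\pi/2$, and so $|\partial\Omega|\le m|\Omega|/r\le m|\Omega|$.
\end{proof}

\subsection{The Cauchy process in the disk}

\begin{lemma}\label{lem:cauchy}
Let $\alpha=1$ and let $D$ be the unit disk. Then $\lambda_3(D)\le120\pi/109<\sqrt{12}$. In particular \eqref{eq:polya} fails.
\end{lemma}
\begin{proof}
Let $w(x)=x_1(1-|x|^2)_+^{1/2}$ and $p(x)=7|x|^2-4$. By the formula of Dyda, Kuznetsov and Kwa\'snicki for Jacobi polynomials \cite[Theorem 3]{DKK}, in $D$ we have
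\[
(-\Delta)^{1/2}w=\frac{3\pi}4\,x_1,\qquad(-\Delta)^{1/2}(pw)=\frac{45\pi}{32}\,x_1p.
\]
We note that $\int_Dx_1^2f(|x|^2)dx=\frac\pi2\int_0^1f(y)y\,dy$. The integrals of $1$, $7y-4$ and $(7y-4)^2$ against $y(1-y)^{1/2}dy$ on $(0,1)$ equal $4/15$, $0$ and $32/45$. For $u=(5-p)w$ we get
\[
\cE(u)=\frac\pi2\,(5\pi+\pi),\qquad\|u\|_2^2=\frac\pi2\int_0^1(9-7y)^2y(1-y)\,dy=\frac\pi2\cdot\frac{109}{20}.
\]
So there is an eigenfunction, odd in $x_1$ and even in $x_2$, with eigenvalue at most $120\pi/109$. Exchanging the variables gives a second one. The ground state is even in both variables, so it is a third. Finally, $120\pi/109<3.459$ and $\sqrt{12}>3.464$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

We now give the general form of Theorem~\ref{mainthm}. Its hypothesis involves the process only at the frequency under consideration.

\begin{theorem}\label{th:main}
Let $X_t$ be a subordinate Brownian motion in $\Rd$ with unbounded exponent, and let $k>0$.
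\begin{enumerate}
\item[(a)] Let $d=2$. There are absolute constants $\beta_0,c>0$ such that if $\beta(k)\le\beta_0$, then for every bounded convex domain $D$,
\begin{equation}\label{eq:result}
N(D,k)\le\Big(\frac{k^2|D|}{4\pi}-ck|\partial D|\Big)_+.
\end{equation}
\item[(b)] Let $d=2$ and let $D$ be a bounded simply connected $C^{1,1}$ domain. There are $\beta_0,c>0$ depending only on $D$ such that \eqref{eq:result} holds if $\beta(k)\le\beta_0$.
\item[(c)] Let $d\ge3$. There is $\beta_0>0$ depending only on $d$ such that if $\beta(k)\le\beta_0$, then for all bounded convex domains $D_1\subset\R^2$ and $D_2\subset\R^{d-2}$,
\[
N(D_1\times D_2,k)\le(2\pi)^{-d}\,|B(0,k)|\,|D_1\times D_2|.
\]
\end{enumerate}
\end{theorem}

For example, if $X_t$ has a Gaussian component, then \eqref{eq:result} holds on all bounded convex planar domains above a frequency that does not depend on the domain.

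\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $\alpha_0=2e^{-\beta_0}$, with $\beta_0$ from Theorem~\ref{th:main}(a), and let $\alpha_0\le\alpha\le2$. We apply \eqref{eq:result} with $k=\lambda_n(D)^{1/\alpha}$, so that $N(D,k)\ge n$. Writing $p=2\pi c|\partial D|/|D|$, we get $k^2-2pk\ge4\pi n/|D|$. Hence $k\ge p+(4\pi n/|D|)^{1/2}$, which is \eqref{eq:polya2}.

Let $A$ be the set of $\alpha\in(0,2]$ for which \eqref{eq:polya} holds on all bounded convex planar domains. We have just seen that $[\alpha_0,2]\subset A$. By Jensen's inequality and the min-max principle, $\lambda_n(D)^{1/\alpha}$ is nondecreasing in $\alpha$. So $A$ is an interval containing $2$. Further, $\lambda_n(D)$ is the infimum, over $n$-dimensional subspaces of $C_c^\infty(D)$, of continuous functions of $\alpha$. It is therefore upper semicontinuous in $\alpha$, and $A$ is closed in $(0,2]$. By Lemma~\ref{lem:cauchy}, $1\notin A$. Thus $A=[\alpha_*,2]$ with $1<\alpha_*\le\alpha_0<2$.
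\end{proof}

The proof of Theorem~\ref{th:main} combines Theorem~\ref{th:comp} with the following margin in P\'olya's inequality for the Laplacian.

\begin{proposition}\label{prop:margin}
There is an absolute constant $c_0>0$ such that for every bounded convex domain $\Omega\subset\R^2$,
\begin{equation}\label{eq:margin}
N_\Delta(\Omega,k)\le\Big(\frac{k^2|\Omega|}{4\pi}-c_0k|\partial\Omega|\Big)_+,\qquad k>0.
\end{equation}
The same holds for every bounded simply connected $C^{1,1}$ domain $\Omega\subset\R^2$, with $c_0=c_0(\Omega)$.
\end{proposition}

We postpone its proof to Section~\ref{sec:margin}. Below $\delta$ is given by \eqref{eq:comp}, so it is as small as we wish when $\beta_0$ is small. We shall also use the following standard fact:
\begin{equation}\label{eq:width}
\text{if $N_\Delta(\Omega,1)\ge1$, then $\Omega$ has width at least $\pi$ in every direction.}
\end{equation}

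\begin{proof}[Proof of Theorem~\ref{th:main}]
(a) We let $k=1$ and take $\delta\le2\pi c_0$. By \eqref{eq:comp}, \eqref{eq:margin} and \eqref{eq:steiner},
\[
N(D,1)\le\Big(\frac{|D^\delta|}{4\pi}-c_0|\partial D^\delta|\Big)_+\le\Big(\frac{|D|}{4\pi}-\frac{c_0}2|\partial D^\delta|\Big)_+\le\Big(\frac{|D|}{4\pi}-\frac{c_0}2|\partial D|\Big)_+.
\]

(b) Here the constants depend on $D$. We may assume that $\delta\le1$ and $N(D,k)\ge1$. By \eqref{eq:comp} and \eqref{eq:width}, $k\diam D+2\delta\ge\pi$. Hence $k\ge1/\diam D$, and $\varepsilon=\delta/k$ is small with $\delta$.

Let $\varrho$ be the signed distance to $\partial D$, positive outside $D$. It is $C^{1,1}$ near $\partial D$. Let $0\le\chi\le1$ be a smooth cutoff with small support, equal to $1$ near $0$. For small $\varepsilon$ the map $x\mapsto x-\varepsilon\chi(\varrho(x))\nabla\varrho(x)$ is bi-Lipschitz with constant $1+C\varepsilon$, and it sends $D^\varepsilon$ into $D$. Transplanting test functions, we get $\mu_n(D)\le(1+C\varepsilon)^2\mu_n(D^\varepsilon)$ for all $n$. By \eqref{eq:comp} and \eqref{eq:margin},
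\[
N(D,k)\le N_\Delta(D,k+C\delta)\le\Big(\frac{(k+C\delta)^2|D|}{4\pi}-c_0k|\partial D|\Big)_+.
\]
Since $k\ge1/\diam D$, we have $(k+C\delta)^2\le k^2+C'\delta k$. This gives \eqref{eq:result} with $c=c_0/2$ if $\delta$ is small.

(c) We adapt Laptev's argument for products \cite{Laptev}. Let $k=1$, $m=d-2$ and $\delta\le\min(4\pi c_0,c_m)$. By \eqref{eq:margin} and \eqref{eq:steiner}, for $0<t\le1$,
\[
N_\Delta(D_1^\delta,t)\le\frac{t^2}{4\pi}\big(|D_1^\delta|-4\pi c_0|\partial D_1^\delta|\big)_+\le\frac{t^2|D_1|}{4\pi}.
\]
We have $(D_1\times D_2)^\delta\subset D_1^\delta\times D_2^\delta$. By \eqref{eq:comp}, separation of variables, Lemma~\ref{lem:riesz} and \eqref{eq:steiner},
\[
N(D_1\times D_2,1)\le\frac{|D_1|}{4\pi}\sum_j\big(1-\mu_j(D_2^\delta)\big)_+\le\frac{L_{1,m}}{4\pi}\,|D_1|\,|D_2|.
\]
Finally, $L_{1,m}/4\pi=(2\pi)^{-d}|B(0,1)|$.
\end{proof}

\section{Proof of Proposition~\ref{prop:margin}}\label{sec:margin}

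By Lemma~\ref{lem:bessel}, it suffices to show that $\kappa$ is not small on a large part of the boundary. The idea is as follows. Take two beams of plane waves which cross at a nearly flat piece of the boundary and are mirror images of each other. The transport $W$ along this piece converts the first beam into the second. We arrange that the boundary does not cut the first beam before the flat piece, nor the second beam after it. Then $V$ maps the first beam to the second, and the two are orthogonal.

\begin{lemma}\label{lem:beam}
For every $0<\omega\le\pi/6$ and $\Lambda\ge1$ there is $R\ge10$ with the following property. Let $\gamma:[s_0,s_1]\to\partial\Omega$ be as in Section~\ref{sec:mono}, with $s_0<-R$, $s_1>R$ and $\gamma(0)=0$. Suppose that
\begin{enumerate}
\item[(i)] the length of $\partial\Omega\cap B(0,\rho)$ is at most $\Lambda\rho$ for all $\rho>0$;
\item[(ii)] $|\gamma'(s)-1|\le R^{-3}$ for almost all $|s|\le R$;
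\item[(iii)] $|\gamma(s)|\ge R/10$ for $|s|\ge R$;
\item[(iv)] $\arg\gamma(s)\in[3\omega,\pi]$ for $s\le-R$, and $\arg\gamma(s)\in[0,\pi-3\omega]$ for $s\ge R$.
\end{enumerate}
Then $\int_{-R}^R\kappa(s)^2ds\ge2/R$.
\end{lemma}

\begin{proof}
The constants in this proof depend only on $\omega$ and $\Lambda$. Fix $g_+\in C_c^\infty((\omega,2\omega))$ with $\int|g_+|^2d\vartheta=2\pi$, and let $g_-(\vartheta)=-g_+(-\vartheta)$. For $z\in\C$ and $n\in\Z$ we define
\[
y_n^\pm(z)=\frac1{2\pi}\int_{-\pi}^\pi g_\pm(\vartheta)\,(-e^{-i\vartheta})^{n+1}\exp\big(i\Re(ze^{-i\vartheta})\big)\,d\vartheta,\qquad u^\pm=y^\pm_{-1}.
\]
By Parseval's identity, $y^+(z)$ and $y^-(z)$ are orthonormal in $\ell^2(\Z)$. We also have $|u^\pm|\le1$, $|\nabla u^\pm|\le1$ and $u^-(z)=-u^+(\bar z)$. By (ii), $|\gamma(s)-s|\le R^{-2}$ for $|s|\le R$. Therefore
\begin{equation}\label{eq:mirror}
|u^+(\gamma(s))+u^-(\gamma(s))|\le2R^{-2},\qquad|s|\le R.
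\end{equation}

Let $P$ be the projection of $\ell^2(\Z)$ on $\ell^2(\mathbb N_0)$. Differentiation gives $\partial_zy_n^\pm=-\frac i2y_{n+1}^\pm$ and $\partial_{\bar z}y_n^\pm=-\frac i2y_{n-1}^\pm$. So, as in \cite[Section 2.2]{TW},
\[
\frac d{ds}Py^\pm(\gamma)=\cA(\gamma')Py^\pm(\gamma)-\frac i2\,\overline{\gamma'}\,u^\pm(\gamma)\,e_0,
\]
or equivalently
\begin{equation}\label{eq:duhamel}
\frac d{ds}\big[W(s)^*Py^\pm(\gamma(s))\big]=-\frac i2\,\overline{\gamma'(s)}\,u^\pm(\gamma(s))\,v_s.
\end{equation}

We next estimate $y^\pm(z)$ away from the beams. The phase of the integral defining $y_n^\pm(z)$ has derivative $\Im(ze^{-i\vartheta})-(n+1)$, and its higher derivatives are bounded by $|z|$. Let $|z|\ge1$. We say that $z$ is \emph{to the left} of $g_\pm$ if $\Im(ze^{-i\vartheta})\ge\frac12|z|\sin\omega$ on the support of $g_\pm$. We say that it is \emph{to the right} if $\Im(ze^{-i\vartheta})\le-\frac12|z|\sin\omega$ there. Two integrations by parts give $|y_n^\pm(z)|\le C(|z|+|n+1|)^{-2}$, for $n\le-1$ in the first case and for $n\ge-1$ in the second. Hence
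\begin{align}
|u^\pm(z)|\le C|z|^{-2},\quad\|y^\pm(z)-Py^\pm(z)\|&\le C|z|^{-1}&&\text{if $z$ is to the left of $g_\pm$},\label{eq:left}\\
\|Py^\pm(z)\|&\le C|z|^{-1}&&\text{if $z$ is to the right of $g_\pm$}.\label{eq:right}
\end{align}

By (iv), $\gamma(s)$ is to the left of $g_+$ for $s\le-R$, and to the left of $g_-$ for $s\ge R$. Indeed, in both cases $\arg\gamma(s)-\vartheta\in[\omega,\pi-\omega]$ on the relevant support. In particular the base point $z_*=\gamma(s_0)=\gamma(s_1)$ is to the left of both. By (ii), for large $R$ the point $\gamma(R)$ is to the right of $g_+$, and $\gamma(-R)$ is to the right of $g_-$. By (i), (iii) and a dyadic decomposition,
\begin{equation}\label{eq:tail}
\int_{|s|\ge R}|\gamma(s)|^{-2}ds\le C/R.
\end{equation}

Let
\[
w=\frac i2\int_{-R}^R\overline{\gamma'(s)}\,u^+(\gamma(s))\,v_s\,ds.
\]
We integrate \eqref{eq:duhamel} with the sign $+$ over $[s_0,R]$. By \eqref{eq:left}, \eqref{eq:right} and \eqref{eq:tail},
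\[
Py^+(z_*)=w+O(1/R).
\]
Then we integrate \eqref{eq:duhamel} with the sign $-$ over $[-R,s_1]$. By the same estimates and \eqref{eq:mirror},
\[
V^*Py^-(z_*)=w+O(1/R).
\]
Using \eqref{eq:left} at $z_*$, we obtain
\[
\|(V-I)w\|=\|y^-(z_*)-y^+(z_*)\|+O(1/R)=\sqrt2+O(1/R).
\]
We fix $R$ so large that this is at least $1$. Then $1\le\|(V-I)w\|\le\frac12\int_{-R}^R\kappa(s)\,ds$, and the Cauchy--Schwarz inequality ends the proof.
\end{proof}

We turn to convex $\Omega$. By scaling we let $k=1$, and by \eqref{eq:width} we may assume that $\Omega$ has width at least $\pi$ in every direction. Let $L=\diam\Omega$. Since $|\partial\Omega|\le4L$, we need to prove that
\begin{equation}\label{eq:goal}
F(\Omega)\ge cL
\end{equation}
with an absolute constant $c>0$.

We place a diameter on the first coordinate axis, so that
\[
\Omega=\{(x,y):0<x<L,\ f_-(x)<y<f_+(x)\}.
\]
Here $f_-\le0$ is convex, $f_+\ge0$ is concave, and both vanish at $0$ and $L$. Let $h=f_+-f_-$ and $H=\max f_+-\min f_-$. Then $\pi\le H\le L$ and $\max h\ge H/2$. By convexity,
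\begin{equation}\label{eq:middle}
h\ge H/16\quad\text{and}\quad|f_\pm'|\le8\qquad\text{on }[L/8,7L/8].
\end{equation}
We shall choose absolute constants $H_0$ and then $L_0$, and consider three cases:
\[
H\ge H_0;\qquad H<H_0\text{ and }L\ge L_0;\qquad L<L_0.
\]
Similar regimes appear in the study of Riesz means on convex sets \cite{FL25}.

\subsection{Wide domains: beams}
Let $H\ge H_0$. Take $R$ from Lemma~\ref{lem:beam} for $\omega=\pi/6$ and $\Lambda=2\pi$. The graph of $f_-$ over $[L/4,3L/4]$ contains at least $L/(4R)-1$ disjoint open arcs of length $2R$. The tangent to the graph turns monotonically, by less than $\pi$ in total. So on all but at most $\pi R^3$ of these arcs it turns by at most $R^{-3}$.

Fix one such arc, with midpoint $a$. We translate and rotate $\Omega$ so that $a=0$ and the forward tangent at $a$ is $1$. Then $\Omega$ lies in the upper half-plane. We check the assumptions of Lemma~\ref{lem:beam}. Condition (i) holds because the convex set $\Omega\cap B(0,\rho)$ has perimeter at most $2\pi\rho$. Condition (ii) holds by the choice of the arc.

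By (ii), $\Omega$ has points on both sides of the imaginary axis. So this axis meets $\partial\Omega$ at $0$ and at exactly one more point, which lies outside the arc. We take it as the base point $\gamma(s_0)=\gamma(s_1)$. Then $\gamma([s_0,0])$ lies in the closed second quadrant and $\gamma([0,s_1])$ in the closed first quadrant. This is (iv).

For (iii) we use the original coordinates and \eqref{eq:middle}. Points of the graph of $f_-$ outside the arc are at horizontal distance at least $R/\sqrt{65}>R/10$ from $a$. Points of the graph of $f_+$ over $[L/8,7L/8]$ are at distance at least $H/(16\sqrt{65})$ from $a$. The remaining points of that graph are at distance at least $L/8$. Since $L\ge H\ge H_0$, (iii) holds if $H_0$ is large.

Thus $\int\kappa^2ds\ge2/R$ on each of the selected arcs. In the original coordinates $\Re\gamma'\ge0$ on the graph of $f_-$, and $\Re\gamma'\ge1/9$ on the selected arcs. By Lemma~\ref{lem:bessel},
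\[
16\pi F(\Omega)\ge\frac2{9R}\Big(\frac L{4R}-1-\pi R^3\Big).
\]
This gives \eqref{eq:goal} if $H_0$ is large enough. We now fix $H_0$.

\subsection{Long narrow domains: bracketing}
Let $H<H_0$ and $L\ge L_0$. We first note that
\begin{equation}\label{eq:trap}
\sum_{p\ge1}\big(1-p^2/x^2\big)_+^{1/2}\le\frac{\pi x}4-\frac{\min(1,x)}{16},\qquad x>0.
\end{equation}
This is clear for $x<1$. For $x\ge1$ let $n=\lfloor x\rfloor$ and $f(t)=(1-t^2/x^2)^{1/2}$. By concavity and the trapezoid rule,
\[
\frac12+\sum_{p=1}^nf(p)-\frac{f(n)}2\le\int_0^nf(t)\,dt\le\frac{\pi x}4.
\]
Since $f(n)\le\sqrt3/2$ and $\frac12-\frac{\sqrt3}4>\frac1{16}$, we get \eqref{eq:trap}.

Let $\ell_0=1024H_0$ and $L_0\ge\ell_0$. We split $(0,L)$ into intervals $J_j$ of equal length $\ell\in[\ell_0,2\ell_0]$. The part of $\Omega$ over $J_j$ lies in a rectangle with base $J_j$ and height $h_j=\sup_{J_j}f_+-\inf_{J_j}f_-\le H_0$. We impose Dirichlet conditions on the horizontal sides of the rectangles and Neumann conditions on the vertical sides. By bracketing and \eqref{eq:trap},
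\begin{align*}
N_\Delta(\Omega,1)&\le\sum_j\#\Big\{(p,p')\in\Z^2:\ p\ge1,\ p'\ge0,\ \frac{\pi^2p^2}{h_j^2}+\frac{\pi^2p'^2}{\ell^2}\le1\Big\}\\
&\le\sum_j\Big(\frac{h_j}\pi+\frac{\ell h_j}{4\pi}-\frac\ell{16\pi}\min\Big(1,\frac{h_j}\pi\Big)\Big).
\end{align*}
We have $\sum h_j\le H_0L/\ell_0$. The total variations of $f_+$ and $f_-$ add up to $2H$, hence $\sum\ell h_j\le|\Omega|+2\ell H$. By \eqref{eq:middle} and $H\ge\pi$,
\[
\sum_j\ell\min(1,h_j/\pi)\ge\int_{L/8}^{7L/8}\min(1,h/\pi)\,dx\ge\frac{3L}{64}.
\]
Therefore
\[
F(\Omega)\ge\frac{3L}{1024\pi}-\frac{H_0L}{\pi\ell_0}-\frac{\ell_0H_0}\pi=\frac{2L}{1024\pi}-\frac{\ell_0H_0}\pi.
\]
This gives \eqref{eq:goal} if $L_0$ is large enough. We now fix $L_0$.

\subsection{Small domains: compactness}
Consider the convex domains with diameter at most $L_0$ and width at least $\pi$ in every direction. By Blaschke's theorem, up to translations they form a compact family in the Hausdorff metric. On this family the area and each eigenvalue are continuous, so $F$ is lower semicontinuous. By Theorem~\ref{th:TW}, $F$ is positive. Hence it has a positive minimum, which gives \eqref{eq:goal} for $L<L_0$. This proves Proposition~\ref{prop:margin} for convex domains.

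\subsection{Smooth domains: grazing beams}
Let $\Omega$ be a bounded simply connected $C^{1,1}$ domain. From now on the constants depend on $\Omega$. The function $k\mapsto F(k\Omega)$ is lower semicontinuous and positive, and $N_\Delta(\Omega,k)=0$ for small $k$. So it suffices to prove that $F(k\Omega)\ge ck$ for large $k$.

Choose $r$ with $\overline\Omega\subset B(0,r)$. Let $E$ be the compact set of those $a\in\partial\Omega$ for which $\Omega\subset B(p,|p-a|)$ for some $p$ with $|p|=2r$. Every $p$ on this circle arises in this way, from a point of $\overline\Omega$ farthest from $p$. Moreover, $p$ is the point where the inner normal ray at $a$ meets the circle, and this is a Lipschitz function of $a$. Thus the circle is a Lipschitz image of $E$, and so $E$ has positive length.

Let $a\in E$. We translate and rotate $\Omega$ so that $a=0$ and the tangent at $a$ is $1$. Then $\Omega\subset B(it,t)$ for some $t\le3r$, hence
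\[
\Im z\ge|z|^2/(6r),\qquad z\in\partial\Omega.
\]
Fix a small $\sigma>0$, independent of $a$, with the following two properties. On the two arcs of length $\sigma$ issuing from $a$ the tangent turns by at most $\pi/6$. The rest of $\partial\Omega$ is nonempty and lies outside $B(a,\sigma/2)$.

On the forward arc $\arg z\in[0,\pi/6]$, and on the backward arc $\arg z\in[5\pi/6,\pi]$. On both, $|z|$ is at least half of the arc length from $a$. On the rest of the boundary $\sin(\arg z)\ge\sigma/(12r)$, so $\arg z\in[3\omega,\pi-3\omega]$ for some $\omega\in(0,\pi/6]$ independent of $a$. We take the base point in this last part. Condition (i) of Lemma~\ref{lem:beam} is invariant under dilations, and it holds with $\Lambda=\Lambda(\Omega)$. Let $R=R(\omega,\Lambda)$. If $k\sigma\ge R$, then $k\Omega$ satisfies (iii) and (iv) at the point $ka$. It satisfies (ii) for large $k$, because the curvature of $k\partial\Omega$ is at most $C/k$.

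Finally, choose an open arc $J\subset\partial\Omega$ such that $E\cap J$ has positive length and, after a rotation, $\Re\gamma'\ge1/2$ on $J$. For large $k$ the arc $kJ$ contains at least $ck$ disjoint arcs of length $2R$ with midpoints in $kE$. By Lemmas~\ref{lem:bessel} and~\ref{lem:beam}, $16\pi F(k\Omega)\ge ck/R$. This completes the proof of Proposition~\ref{prop:margin}. \qed

\end{document}
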